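\documentclass{amsart}
\usepackage{amssymb}

\def\C{\mathbb{C}} \def\P{\mathbb{P}}
\def\Ga{\mathbb{G}_a} \def\Gm{\mathbb{G}_m}
\def\calL{\mathcal{L}} \def\calN{\mathcal{N}} \def\calO{\mathcal{O}}
\def\calK{\mathcal{K}} \def\calA{\mathcal{A}} \def\calV{\mathcal{V}}
\def\p{\partial} \def\k{\kappa}
\DeclareMathOperator{\res}{res} \DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank} \DeclareMathOperator{\Spec}{Spec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Solitons and Quasi-Abelian Solutions of the KP Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call a solution of the KP equation quasi-abelian if, as a function
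of $x$, it is a rational function on a fixed commutative algebraic
group restricted to a one-parameter subgroup.  We prove that, up to a
Galilean transformation, every such solution comes from a possibly
singular algebraic curve, unless it is a rational function of $x$ with
a pole at infinity.  For abelian varieties this is the conclusion
reached by Shiota and by Krichever and Shiota in their work on
Novikov's conjecture.  For linear groups it shows that, with the same
provisos, almost intertwining matrices produce every solution which is
rational in $x$ and finitely many exponentials.
\end{abstract}

\maketitle

\section{Introduction}

The KP equation
\begin{equation}
3u_{yy}=(4u_t-6uu'-u''')'\label{eqn:KP}
\end{equation}
is the first member of the hierarchy of Lax equations
(cf.\ \cite{Dickey,SW})
\begin{equation}
\frac{\p\calL}{\p t_i}=[\calL^i_+,\calL],\qquad
\calL=\p+\tfrac12u\,\p^{-1}+\cdots.\label{eqn:lax}
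\end{equation}
Here $(t_1,t_2,t_3)=(x,y,t)$, and both $\p$ and the prime denote
$\p/\p x$.  Kasman and Gekhtman \cite{KG} showed that
\begin{equation}
\tau_M=\det(Xe^{g(Z)}+e^{g(Y)}),\qquad g(k)=\sum_{i\geq1}t_ik^i,
\label{eqn:tau}
\end{equation}
is a tau-function of the hierarchy whenever the square matrices
$M=(X,Y,Z)$ are \textit{almost intertwining}, that is,
$\rank(XZ-YX)\leq1$.  The solutions $u=2(\log\tau_M)''$ are rational
in $x$ and in finitely many exponentials $e^{\lambda x}$.  They are
the most degenerate of the algebro-geometric solutions, which are
rational functions on the generalized Jacobians of curves.

This paper is about the converse.  Suppose that a function is built
rationally out of polynomials, exponentials, abelian functions and
their mixtures, and that it satisfies the single equation
\eqref{eqn:KP}.  Must it come from a curve?  If only polynomials and
exponentials are used, must it come from \eqref{eqn:tau}?

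For Riemann's theta function the first question is the core of
Novikov's conjecture, proved by Shiota \cite{Shiota}.  Krichever
answered it for decaying rational solutions and for elliptic solutions
\cite{Kr78,Kr80}, and Krichever and Shiota for sections of any line
bundle on an abelian variety \cite{KS}.  That is the most general
setting in the survey \cite{Kr22}.  It does not include the
multi-solitons, whose group is a torus $(\C^*)^r$, or solitons on a
quasi-periodic background.  These cases do not follow by passing to a
limit, since a degenerate solution is not known beforehand to be a
limit of non-degenerate ones.  Finite exponential sums have been
studied one Newton polytope at a time \cite{AFMS,FM}.

Two provisos are needed in our answer.  First, \eqref{eqn:KP} is
preserved by the \textit{Galilean transformations}
\begin{equation}
u(x,y,t)=\tilde u(x+f,\,y+\beta,\,t)+\tfrac23f_t-\tfrac12f_y^2,
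\qquad f=\tfrac23\beta_t\,y+\alpha,\label{eqn:gal}
\end{equation}
where $\alpha$ and $\beta$ are arbitrary functions of $t$.  Second,
there are solutions such as $-x^2/(2y^2)$ which are rational in $x$
and have a pole at $x=\infty$.  We call these \textit{exceptional}.

Our main result (Theorem~\ref{thm:main}) is that nothing else can
happen.  For \textit{every} commutative algebraic group, a
non-exceptional solution which is a rational function on the group is
a Galilean transform of a rank one algebro-geometric solution.  The
dependence on $y$ and $t$ is only assumed to be locally meromorphic.
We assume nothing about a polarization, the poles of $u$, or the
existence of a tau-function.  For linear groups we deduce that formula
\eqref{eqn:tau} is complete (Theorem~\ref{thm:solitons}).

\section{Quasi-Abelian Functions}

\begin{definition}\label{def:qa}
Let $G$ be a connected commutative algebraic group over $\C$ and
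$\gamma:\C\to G$ an analytic homomorphism with Zariski dense image.
By means of $\gamma$ we regard $\C(G)$ as a field of meromorphic
functions of $x$, and $\p$ as an invariant vector field on $G$.  Let
$F$ be the field of meromorphic functions of $(y,t)$ on a bidisc.  A
function $u(x,y,t)$ is \textit{quasi-abelian} if it belongs to a field
$K=F(G)$ generated by such a pair $F$ and $\C(G)$.
\end{definition}

\begin{remark}\label{rem:examples}
If $\lambda_1,\ldots,\lambda_r$ are linearly independent over
$\mathbb{Q}$, then $G=\Gm^r\times\Ga$ gives
$K=F(e^{\lambda_1x},\ldots,e^{\lambda_rx},x)$.  If $R$ is a rational
function on any commutative algebraic group, then
$R(\exp(Ux+Vy+Wt+Z))$ is quasi-abelian whenever it is defined: take
for $G$ the closure of $\exp(\C U)$ and use the group law.  Taking
products of groups shows that finitely many quasi-abelian functions
over the same bidisc lie in one field $K$.
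\end{remark}

All of our statements are local in $(y,t)$, and we shrink the bidisc
whenever we need to integrate or exponentiate an element of $F$.  In
one proof this happens infinitely often.  So we also allow $F$ to be
the union of the fields attached to a decreasing sequence of bidiscs.
Any finite subset of $F$ still lives on one bidisc.  We write $G_F$
for $G$ with scalars extended to $F$, and $F_0\subset F$ for the
functions of $t$ alone.

It is convenient to begin by making the group larger.  Recall that $G$
is an extension of an abelian variety $A$ by the product of a torus
$T$ and a vector group $V$, and that $G\to A$ is locally trivial in
the Zariski topology \cite{Serre}.  The universal vector extension
$A^\natural$ of $A$ has a homomorphism over $A$ to every vector
extension of $A$.  By a theorem of Coleman and Laumon
(\cite{Coleman,Laumon}; see \cite[Theorem 2.1]{FoMa}),
\begin{equation}
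H^0(A^\natural,\calO)=\C,\qquad H^1(A^\natural,\calO)=0.
\label{eqn:laumon}
\end{equation}

\begin{lemma}\label{lem:group}
After enlarging $K$, we may assume that $x$ is the coordinate on a
direct factor $\Ga$ of $G$, that $H^1(G,\calO)=0$, and that $\p$ maps
$\calO(G)$ onto itself.
\end{lemma}
\begin{proof}
Let $S=G/V$ and $S^\natural=S\times_AA^\natural$.  Since
$G=S\times_A(G/T)$, there is a homomorphism $h:S^\natural\to G$ over
$S$.  Lift the image of $\gamma$ in $S$ to a one-parameter subgroup
$\gamma^\natural$ of $S^\natural$.  Then
$\gamma(x)-h(\gamma^\natural(x))=xv$ for some $v\in V$.  Put
$\hat G=S^\natural\times\Ga$ and
$\hat\gamma(x)=(\gamma^\natural(x),x)$.  The homomorphism
$(s,x)\mapsto h(s)+xv$ carries $\hat\gamma$ to $\gamma$.

The Zariski closure of $\hat\gamma(\C)$ maps onto $S$, so the quotient
of $\hat G$ by it is a vector group.  A homomorphism $\hat G\to\Ga$
kills $T$, and then kills $S^\natural$ by \eqref{eqn:laumon}.  It is
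therefore a multiple of $x$, and vanishes on $\hat\gamma$ only if it
is zero.  Hence $\hat\gamma$ is dense and $\C(G)\subset\C(\hat G)$.

The direct image of $\calO_{S^\natural}$ on $A$ is
$\bigoplus_\chi P_\chi\otimes\mathcal{U}$.  Here $\chi$ runs over the
characters of $T$, $P_\chi\in\operatorname{Pic}^0(A)$, and
$\mathcal{U}$, the direct image of $\calO_{A^\natural}$, is an
increasing union of iterated extensions of $\calO_A$.  A non-trivial
$P_\chi$ has no cohomology \cite[\S8]{MumAV}, and then neither has
$P_\chi\otimes\mathcal{U}$.  To the other summands we apply
\eqref{eqn:laumon}.  Thus $H^1(\hat G,\calO)=0$, and the weight spaces
of $T$ in $\calO(S^\natural)$ have dimension at most one.  They are
preserved by $\p$.  So $\calO(\hat G)$ is a sum of spaces
$\C[x]e^{\lambda x}$, on each of which $\p$ is onto.
\end{proof}

From now on $G$ is as in Lemma~\ref{lem:group}.  The density of
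$\gamma$ will be used in the following standard form, valid for any
extension field $F$ of $\C$ on which $\p$ acts as zero.

\begin{lemma}\label{lem:simple}
If $\Spec R$ is a non-empty affine open subset of $G$, then
$R\otimes F$ has no non-zero proper $\p$-stable ideal.  The kernel of
$\p$ on $F(G)$ is $F$.
\end{lemma}
\begin{proof}
The zero set of a proper $\p$-stable ideal of $R$ contains a piece of
a translate of $\gamma$, so the ideal is zero.  In a non-zero
$\p$-stable ideal of $R\otimes F$ choose a shortest non-zero element
$\sum r_i\otimes f_i$.  With the $f_i$ fixed, the possible $r_1$ form
a non-zero $\p$-stable ideal of $R$, so we may take $r_1=1$.  The
derivative of this element is shorter and hence zero.  So the element
lies in $F$ and is a unit.  Finally, if $f'=0$ then the denominators
of $f$ form a $\p$-stable ideal.  Hence $f\in R\otimes F$, and then
$f\in F$.
\end{proof}

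Let $D$ be a prime divisor of $G_F$, with function field $E$.  By the
lemma, the derivative of a local equation of $D$ does not vanish on
$D$.  So Taylor's formula $f\mapsto\sum f^{(n)}|_D\,\zeta^n/n!$
identifies the completion of $K$ along $D$ with $E((\zeta))$, and $\p$
with $d/d\zeta$.  We have $\zeta=x-q$ with $q\in E$.  The derivations
$\p_y$ and $\p_t$ extend to the completion and commute with $\p$.
Therefore they preserve $E$, and $\zeta_y=-q_y$, $\zeta_t=-q_t$.  The
words \textit{pole} and \textit{residue} will refer to these
expansions.

Next we describe the behavior at infinity.  A local trivialization of
$G\to A$ gives coordinates $z_j$ on $T$ and $w_i$ on $V$ with
$$
\C(G)=\C(A)(z_1,\ldots,z_r,w_0,\ldots,w_d),\qquad w_0=x,\qquad
z_j'/z_j,\ w_i'\in\C(A).
$$
Let $\bar G$ be the associated bundle over $A$ with fibre
$(\P^1)^r\times\P^{d+1}$.  It is smooth and complete.  Its boundary
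consists of the \textit{toric divisors} $z_j=0,\infty$ and the
hyperplane at infinity.  The order of the pole of $f\in K$ along the
latter is its total degree $\deg f$ in $w=(w_0,\ldots,w_d)$.  We
expand $f=\sum_{m\leq\deg f}[f]_m$, where $[f]_m\in K$ is homogeneous
of degree $m$ in $w$.

\begin{definition}
A function $f\in K$ is \textit{bounded} if $\deg f\leq0$ and $f$ is
finite along every toric divisor.
\end{definition}

Since $\bar G$ is complete, the bounded functions whose poles are
dominated by a given divisor of $G_F$ form a finite dimensional space
over $F$.  A bounded function without poles belongs to $F$.

\begin{lemma}\label{lem:infty}
The derivations $\p$, $\p_y$, $\p_t$ do not increase $\deg$ or
decrease the order of vanishing $\ord$ along a toric divisor.
Moreover:
\begin{itemize}
\item[(a)] If $\ord f\neq0$ then $\ord f'=\ord f$.
\item[(b)] Let $\deg f\leq m$.  If $[f']_m\in F(w)$, then
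$[f]_m\in F(w)$ and $[f']_m=0$.  If also $[f']_{m-1}\in F(w)$, then
$$[f]_m=cx^m,\qquad [f']_{m-1}=mcx^{m-1}\qquad\text{for some }c\in F.$$
In particular, $\deg f'\geq\deg f-1$ whenever $\deg f\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
The first statement is clear from the coordinates.  For (a), expand
$f$ in powers of $z_j^{\pm1}$.  The operator $\p$ acts on each term
separately, and does not kill the leading term because that term is
not in $F$.

For (b), write $\p=\p_0+\sum w_i'\,\p/\p w_i$, where $\p_0w_i=0$.
Then
\begin{equation}
[f']_m=\p_0[f]_m,\qquad
[f']_{m-1}=\p_0[f]_{m-1}+\sum_iw_i'\,\frac{\p[f]_m}{\p w_i}.
\label{eqn:components}
\end{equation}
We claim that if $\p_0h+\sum c_iw_i'=0$ with $h\in K$ and
$c_i\in F(w)$, then all $c_i=0$ and $h\in F(w)$.  Indeed, let
$\tilde w$ be new indeterminates, treated as constants.  Then
$h(\tilde w)+\sum c_i(\tilde w)w_i$ is killed by $\p$, so it lies in
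$F(\tilde w)$ by Lemma~\ref{lem:simple}.  This proves the claim.
Since $w_0'=1$, the claim applies to each equation in
\eqref{eqn:components} once its left side is known to be in $F(w)$.
The first equation gives the first assertion.  The second shows that
$[f]_m$ depends only on $w_0$, and that its derivative in $w_0$ is
$[f']_{m-1}$.
\end{proof}

The last lemma of this section says that residues are the only
obstruction to integration in $K$.

\begin{lemma}\label{lem:integrate}
If $f\in K$ has zero residue along every prime divisor of $G_F$, then
$f=h'$ for some $h\in K$.
\end{lemma}
\begin{proof}
For each $D$, let $\sigma_D\in K/\calO_D$ be the principal part whose
derivative is the principal part of $f$.  Let $\Spec R\subset G$ be
affine and open.  Consider the ideal of all $r\in R\otimes F$ for
which some $h\in K$ has principal part $r\sigma_D$ along every prime
divisor $D$ of $\Spec(R\otimes F)$.  It is non-zero, because almost
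all $\sigma_D$ vanish.  It is $\p$-stable, because if $h$ serves for
$r$ then $h'-rf$ serves for $r'$.  By Lemma~\ref{lem:simple} it
contains $1$.

So the principal parts $\sigma_D$ are realized on each set of an
affine cover, by functions whose differences are regular.  Since
$H^1(G_F,\calO)=0$, they are realized by a single $h\in K$.  Then
$f-h'$ lies in $\calO(G)\otimes F$, on which $\p$ is onto.
\end{proof}

\section{Pole Dynamics}

Throughout this section $u\in K$ satisfies \eqref{eqn:KP}, which we
write as
\begin{equation}
3(u^2)''=4u_t'-u''''-3u_{yy}.\label{eqn:KP2}
\end{equation}
We put $H=\p_y-\p^2-u$.  An \textit{operator over $K$} is a formal
pseudo-differential operator in $\p$ with coefficients in $K$.

\subsection{Behavior at Infinity}

\begin{lemma}\label{lem:bounded}
\begin{itemize}
\item[(a)] The function $u$ is finite along every toric divisor.  So
are the coefficients of any operator over $K$ commuting with $H$.
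\item[(b)] If $u$ is not exceptional, then it is bounded.
\item[(c)] Let $\calL=\p+\cdots$ and $R$ be operators over $K$ which
commute with $H$ and have coefficients of degree at most $0$.  Then
$R\in F_0((\calL^{-1}))$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $\ord u<0$, then by Lemma~\ref{lem:infty} the left side of
\eqref{eqn:KP2} has order $2\ord u$, while the right side has order at
least $\ord u$.  This is impossible.  If
$R=\sum_{j\geq0}r_j\p^{n-j}$ commutes with $H$, then $r_j'$ is a
polynomial in $u,r_0,\ldots,r_{j-1}$ and their derivatives.  So $r_j$
is finite, by induction and Lemma~\ref{lem:infty}(a).

(b) Suppose that $n=\deg u>0$.  If $[u]_j\in Fx^j$ for all $j$, then
$u$ is independent of all coordinates on $G$ other than $x$, and so it
is exceptional.  Otherwise let $m$ be the largest index with
$[u]_m\notin Fx^m$.  Put
$$
r=\sum_{j>m}[u]_j\in F[x,x^{-1}],\qquad \eta=u-r,\qquad f=u^2-r^2.
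$$
Then $f$ has degree $N=m+n>m$.  Its leading component is $[u]_m^2$ if
$m=n$, and $2[u]_n[u]_m$ if $m<n$.  Equation \eqref{eqn:KP2} gives
$$
3f''\equiv4\eta_t'-\eta''''-3\eta_{yy}\pmod{F[x,x^{-1}]}.
$$
Hence $[f'']_N\in F(w)$.  Applying Lemma~\ref{lem:infty}(b) to $f'$
and then to $f$, we get $[f]_N\in F(w)$ and $\deg f'<N$.  It follows
that $\p_0[u]_m=0$, so $[u]_m\in F(w)$ and $\deg\eta'<m$.  The
congruence now shows that $[f'']_{N-1}\in F(w)$.  Applying the same
lemma to $f'$ and to $f$ once more, we get $[f']_{N-1}\in F(w)$ and
then $[f]_N\in Fx^N$.  This forces $[u]_m\in Fx^m$, a contradiction.

(c) The first two equations for $R$ in (a) are $r_0'=0$ and
$2r_1'=\p_yr_0$.  So $r_0\in F$ and $2r_1-x\,\p_yr_0\in F$.  Since
$\deg r_1\leq0$, we have $r_0\in F_0$.  Now subtract $r_0\calL^n$ from
$R$ and repeat.
\end{proof}

\subsection{The Finite Poles}

The two calculations in this subsection are known.  The first is the
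Painlev\'e test for the KP equation \cite{WTC}, and the second is due
to Krichever \cite{Kr06} (see also \cite{AKM}).  Let $\Theta$ be the
reduced polar divisor of $u$ in $G_F$.

\begin{lemma}\label{lem:poles}
Along each component of $\Theta$,
\begin{equation}
u=-2\zeta^{-2}+u_0+u_1\zeta+\cdots\qquad\text{and}\qquad
q_{yy}=-2u_1.\label{eqn:CM}
\end{equation}
\end{lemma}
\begin{proof}
If $u$ has a pole of order $p$, then $(u^2)''$ and $u''''$ have poles
of orders $2p+2$ and $p+4$.  The other terms in \eqref{eqn:KP2} have
poles of order at most $p+2$.  So $p=2$.  The terms in $\zeta^{-6}$
and $\zeta^{-5}$ show that the principal part of $u$ is
$-2\zeta^{-2}$.  The terms in $\zeta^{-3}$ then give
$-24u_1=12q_{yy}$.
\end{proof}

A series $\xi=\sum_{s\geq0}\xi_sk^{-s}$ with $\xi_0\in F$ satisfies
$H(\xi e^{kx+k^2y})=0$ exactly when
\begin{equation}
2\xi_{s+1}'=\p_y\xi_s-\xi_s''-u\xi_s\qquad(s\geq0).\label{eqn:xi}
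\end{equation}

\begin{lemma}\label{lem:local}
Every finite sequence $\xi_0\in F$, $\xi_1,\ldots,\xi_n\in K$ which
satisfies \eqref{eqn:xi} can be continued to an infinite one in $K$.
In any such sequence, $\xi_s$ has at most simple poles along $\Theta$
and no other poles.  Along each component of $\Theta$, the series
$\zeta e^{(k+q_y/2)\zeta}\,\xi$ has no term linear in $\zeta$.
\end{lemma}
\begin{proof}
By induction, $\xi_s$ has no poles outside $\Theta$.  Along a
component of $\Theta$, suppose that
$\xi_s=a_s\zeta^{-1}+b_s+c_s\zeta+\cdots$.  The right side of
\eqref{eqn:xi} is then
$$
(q_ya_s+2b_s)\zeta^{-2}+\rho_s\zeta^{-1}
+(\p_yb_s-q_yc_s-u_0b_s-u_1a_s)+O(\zeta),
$$
where $\rho_s=\p_ya_s+2c_s-u_0a_s$.  So if $\xi_{s+1}$ exists it has
at most a simple pole, and
$$
2a_{s+1}=-q_ya_s-2b_s,\qquad
2c_{s+1}=\p_yb_s-q_yc_s-u_0b_s-u_1a_s.
$$
Substituting these into the definition of $\rho_{s+1}$ gives
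$$
2\rho_{s+1}=-q_y\rho_s-(q_{yy}+2u_1)a_s.
$$
Since $\rho_0=0$, equation \eqref{eqn:CM} shows that $\rho_n=0$.  So
Lemma~\ref{lem:integrate} provides $\xi_{n+1}$.  The last assertion is
the formula for $a_{s+1}$, together with $a_0=0$.
\end{proof}

\subsection{A Bounded Lax Operator}

The functions $\xi_s$ need not be bounded.  However, the constants of
integration can be chosen so that the Lax operator is.

\begin{lemma}\label{lem:wave}
If $u$ is bounded, there is a solution of \eqref{eqn:xi} in $K$, with
$\xi_0\in F$ non-zero, such that
$$
\calL=\Phi\,\p\,\Phi^{-1},\qquad\text{where }
\Phi=\sum_{s\geq0}\xi_s\p^{-s},
$$
has bounded coefficients and commutes with $H$.
\end{lemma}
\begin{proof}
Put $\xi=\exp\sum_{s\geq0}\phi_sk^{-s}$ with $\phi_0\in F$.  Order by
order, \eqref{eqn:xi} is equivalent to
\begin{equation}
2\phi_1'=\p_y\phi_0-u,\qquad
2\phi_{s+1}'=\p_y\phi_s-\phi_s''-\sum_{i=1}^{s-1}\phi_i'\phi_{s-i}'
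\quad(s\geq1).\label{eqn:phi}
\end{equation}
We will find a solution with
\begin{equation}
\deg\phi_j'\leq0\qquad\text{and}\qquad\deg\p_y\phi_j\leq0
\label{eqn:normal}
\end{equation}
for all $j$.  Begin with $\phi_0=0$, and suppose that
$\phi_0,\ldots,\phi_{s-1}$ satisfy \eqref{eqn:phi} and
\eqref{eqn:normal}.  Use Lemma~\ref{lem:local} to continue the
sequence by \textit{two} terms.

By \eqref{eqn:phi} we have $\deg\phi_s'\leq0$.  So
Lemma~\ref{lem:infty}(b) gives $\deg\phi_s\leq1$ and
$[\phi_s]_1\in F(w)$.  The next equation in \eqref{eqn:phi} now shows
that
$$
\deg\phi_{s+1}'\leq1,\qquad
2[\phi_{s+1}']_1=\p_y[\phi_s]_1\in F(w).
$$
Thus $\deg\phi_{s+1}\leq2$, and Lemma~\ref{lem:infty}(b) with $m=2$
gives $\p_y[\phi_s]_1=ex$ for some $e\in F$.  Choose $c\in F$ with
$c_{yy}=-2e$.  Add $c$ to $\phi_{s-1}$, add $c_yx/2$ to $\phi_s$, and
discard $\phi_{s+1}$.  Then $\phi_0,\ldots,\phi_s$ satisfy
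\eqref{eqn:phi} and \eqref{eqn:normal}.  Since $\phi_{s-1}$ is never
changed again, this produces an infinite sequence.

Equation \eqref{eqn:xi} says that $H\Phi=\Phi(\p_y-\p^2)$, so
$[H,\calL]=0$.  Differentiating $\xi e^{kx}$ gives
\begin{equation}
\p=\calL+\sum_{s\geq1}\phi_s'\calL^{-s}.\label{eqn:inverse}
\end{equation}
So the coefficients of $\calL$ are polynomials in the $\phi_s'$ and
their $x$-derivatives, and have degree at most $0$.  They are finite
along the toric divisors by Lemma~\ref{lem:bounded}(a).
\end{proof}

\section{Spectral Curves and Tau-Functions}

\subsection{Commuting Operators}

Let $u\in K$ be a bounded solution of \eqref{eqn:KP}, and let $\calL$
be the operator constructed in Lemma~\ref{lem:wave}.  Let $\calA$ be
the $F$-algebra of all $f\in F((k^{-1}))$ for which $f(\calL)$ is a
differential operator.

\begin{lemma}\label{lem:ring}
The algebra $\calA$ contains elements of every sufficiently large
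degree in $k$.
\end{lemma}
\begin{proof}
Write $(\Phi^*)^{-1}e^{-kx}=\xi^*e^{-kx}$, where $\Phi^*$ is the
formal adjoint.  Taking adjoints in $H\Phi=\Phi(\p_y-\p^2)$ shows that
the coefficients of $(\Phi^*)^{-1}$ satisfy \eqref{eqn:xi} with $\p_y$
replaced by $-\p_y$.  This change preserves \eqref{eqn:CM}, so
Lemma~\ref{lem:local} applies.  Thus $\xi^*$ has at most simple poles
along $\Theta$ and no others, and $\zeta e^{-(k+q_y/2)\zeta}\xi^*$ has
no term linear in $\zeta$.

Let $\res$ and $\res_k$ denote the coefficients of $\p^{-1}$ and
$k^{-1}$.  The standard identity
$\res R_1R_2^*=\res_k(R_1e^{kx})(R_2e^{-kx})$ (see \cite{Dickey})
gives
\begin{equation}
\res\p^jf(\calL)=\res_k\,f(k)\,\bigl((\p+k)^j\xi\bigr)\,\xi^*
\qquad(j\geq0)\label{eqn:res}
\end{equation}
for all $f\in F((k^{-1}))$.  So $\res f(\calL)$ and $\res\p f(\calL)$
are bounded functions with poles dominated by $3\Theta$.  Such
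functions form a finite dimensional space.  Hence the polynomials $f$
for which $f(\calL)_-$ has order at most $-3$ form a subspace of
finite codimension in $F[k]$.  This subspace contains polynomials of
every large degree.

We claim that if $f\in F((k^{-1}))$ and
$f(\calL)_-=b\,\p^{-n}+\cdots$ with $n\geq3$, then $b\in F$.  Granting
this, we may subtract $bk^{-n}$ from $f$ and repeat.  This turns each
of the polynomials just found into an element of $\calA$ of the same
degree.

Since $b$ is bounded and has no poles outside $\Theta$, it is enough
to show that it is finite along each component of $\Theta$.  There we
form the power series
$$
h(\zeta,\eta)=\res_k\,f(k)\,\zeta\eta\,e^{(k+q_y/2)(\zeta-\eta)}\,
\xi(\zeta,k)\,\xi^*(\eta,k)\in E[[\zeta,\eta]].
$$
It contains no monomial $\zeta\eta^j$ or $\zeta^j\eta$.  The left side
of \eqref{eqn:res} is $0$ for $j<n-1$ and is $b$ for $j=n-1$.
Therefore
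$$
h=(\zeta-\eta)^{n-1}h_1,\qquad (n-1)!\,h_1(\zeta,\zeta)=\zeta^2b
$$
for a power series $h_1=e_0+e_1\zeta+e_2\eta+\cdots$.  The absence of
$\zeta\eta^{n-2}$, $\zeta\eta^{n-1}$ and $\zeta^{n-1}\eta$ from $h$
gives
$$
e_0=0,\qquad e_1=(n-1)e_2,\qquad e_2=(n-1)e_1.
$$
As $n\geq3$, all three coefficients vanish, and $b$ is finite.
\end{proof}

To bring in the variable $t$, put $B_2=\p^2+u$ and
$B_3=\p^3+\frac32u\p+v$.  The operators $H=\p_y-B_2$ and $\p_t-B_3$
commute exactly when
\begin{equation}
v'=\tfrac34(u''+u_y),\qquad v_y=u_t+v''-u'''-\tfrac32uu'.
\label{eqn:v}
\end{equation}
Given the first equation, the $x$-derivative of the second is
\eqref{eqn:KP}.

\begin{lemma}\label{lem:PQ}
On a suitable bidisc there are $v\in K$ and monic differential
operators $P,Q\in K[\p]$ of coprime positive orders such that $P$,
$Q$, $\p_y-B_2$ and $\p_t-B_3$ commute with each other.  The
coefficients of $P$ and $Q$ are bounded, their second coefficients lie
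in $F_0$, and $\deg(v-ex)\leq0$ for some $e\in F$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of degrees of non-zero elements of $\calA$.
These degrees are non-negative.  For $n\in\Sigma$ there is a unique
monic $f_n\in\calA$ of degree $n$ which contains no other power $k^m$
with $m\in\Sigma$.  Since $[H,f(\calL)]=f_y(\calL)$, the algebra
$\calA$ is stable under $\p_y$.  The element $\p_yf_n$ contains no
$k^m$ with $m\in\Sigma$ at all, so it is zero.  Thus the differential
operators $P_n=f_n(\calL)$ commute with $H$ and with each other.

Put $v=\frac34(u'+x\,\p_y^2\phi_0-2\p_y\phi_1)$.  By \eqref{eqn:phi}
and \eqref{eqn:normal}, it satisfies the first equation in
\eqref{eqn:v} and has the stated form.  Then $[H,\p_t-B_3]$ is an
element of $F$, and so commutes with all operators over $K$.  Hence
the derivation $\nabla=[\p_t-B_3,\,\cdot\,]$ preserves the operators
which commute with $H$.  It also preserves those with coefficients of
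degree at most $0$, because $[x,\,\cdot\,]$ does.  By
Lemma~\ref{lem:bounded}(c), $\nabla\calL\in F_0((\calL^{-1}))$.

From \eqref{eqn:inverse} we have $\calL=\p-\phi_1'\p^{-1}+\cdots$.  So
$B_3-\calL^3-\frac32(\p_y\phi_0)\calL$ has order at most $0$, and
therefore so has $\nabla\calL$.  It follows that $\nabla P_n$ is a
differential operator in $F_0((\calL^{-1}))$ of order less than $n$:
$$
\nabla P_n=\sum_{m\in\Sigma,\ m<n}a_{nm}(t)P_m.
$$
By Lemma~\ref{lem:ring} we can fix $n>0$ with $n,n+1\in\Sigma$.  The
finitely many $P_m$ and $a_{lm}$ with $l,m\leq n+1$ are defined on one
bidisc, along with $v$.  On a smaller bidisc, solve the triangular
system $\nabla(P_n+\sum_{m<n}c_m(t)P_m)=0$ by quadratures.  This gives
$P$, and the same with $n+1$ gives $Q$.  One more quadrature adds an
element of $F$ to $v$ so that \eqref{eqn:v} holds.  This does not
change $\nabla$.
\end{proof}

\subsection{Main Theorem}

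\begin{definition}
A solution $u$ is \textit{algebro-geometric of rank one} if some
operator $\calL=\p+\frac12u\,\p^{-1}+\cdots$ satisfies \eqref{eqn:lax}
for $i=2,3$, and $\C((\calL^{-1}))$ contains two differential
operators of coprime positive orders.
\end{definition}

By the Krichever correspondence \cite{Kr77,Mum,SW}, these are the
solutions constructed from an integral projective curve, a smooth
point with a local parameter, and a torsion-free sheaf of rank one.
The differential operators in $\C((\calL^{-1}))$ form the coordinate
ring of the curve with the point removed.  The flows are linear on the
generalized Jacobian, so these solutions are quasi-abelian.  The
following theorem is the converse.

\begin{theorem}\label{thm:main}
Let $u$ be a quasi-abelian solution of the KP equation, and suppose
that it is not a rational function of $x$ with a pole at infinity.
Then, on a smaller bidisc, $u$ is a Galilean transform of an
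algebro-geometric solution of rank one.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:bounded}(b), $u$ is bounded, so Lemma~\ref{lem:PQ}
applies.  Write $P=\p^n+nc\,\p^{n-1}+\cdots$ with $c=c(t)$.  The root
$P^{1/n}$ commutes with $Q$, $\p_y-B_2$ and $\p_t-B_3$.  Conjugate all
of these operators by $e^{cx}$.  We obtain an operator
$$
\calN=e^{cx}P^{1/n}e^{-cx}=\p+\tfrac12\tilde u\,\p^{-1}+\cdots
$$
with $\calN_y=[C_2,\calN]$ and $\calN_t=[C_3,\calN]$, where
$$
C_2=(\p-c)^2+u,\qquad C_3=(\p-c)^3+\tfrac32u(\p-c)+v+c_tx.
$$
We use the following familiar fact.
\begin{itemize}
\item[($*$)] If $\calN=\p+O(\p^{-1})$, and $C$ is a differential
operator such that $[C,\calN]$ has negative order, then $C=r(\calN)_+$
for some $r\in F[k]$.
\end{itemize}
Indeed, the leading coefficient of $C$ is killed by $\p$, so one can
subtract a multiple of some $\calN^m_+$ and use induction.  In our
case $C_i=r_i(\calN)_+$ with
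$$
r_2=k^2-2ck+a,\qquad r_3=k^3-3ck^2+ek+b,\qquad a,b,e\in F.
$$
The differential part of $[r_2(\calN),r_3(\calN)]=0$ reads
$$
[C_2,r_3(\calN)]_+-[C_3,r_2(\calN)]_+=[C_2,C_3].
$$
With this identity, $[\p_y-C_2,\p_t-C_3]=0$ reduces to
$\p_tr_2=\p_yr_3$.  In particular $e_y=-2c_t$.

So we can choose $f(y,t)$ and $\beta(t)$ with $f_y=-2c$, $f_t=e$ and
$\beta_t=-3c$.  In the variables $t_1=x+f$, $t_2=y+\beta$, $t_3=t$,
the operator $\calN$ satisfies \eqref{eqn:lax} for $i=2,3$.  The
coefficient of $\p$ in $C_3=r_3(\calN)_+$ gives
$3c^2+\frac32u=\frac32\tilde u+e$, which is \eqref{eqn:gal}.

Finally, $\calN^n$ and $e^{cx}Qe^{-cx}$ are differential operators of
coprime orders.  The second commutes with $\calN$, so it lies in
$F((\calN^{-1}))$.  The coefficients of this series are constant,
since the operator also commutes with $\p_y-C_2$ and $\p_t-C_3$.
\end{proof}

\begin{remark}
An exceptional solution has the form $p(x)-2\sum(x-q_i)^{-2}$ by
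Lemma~\ref{lem:poles}.  The leading terms of \eqref{eqn:KP2} show that
$p\in F[x]$ has degree $1$ or $2$.  By \eqref{eqn:CM} the poles move
as Calogero-Moser particles in an external field:
$$
\p_y^2q_i=-2p'(q_i)-8\sum_{j\neq i}(q_i-q_j)^{-3}.
$$
\end{remark}

\subsection{Special Cases}

\subsubsection{Solitons}

When $G$ is a linear group, the solution can be written down with
matrices.  By $\tau_M(x,y,t)$ we mean \eqref{eqn:tau} with $t_i=0$ for
$i>3$.

\begin{theorem}\label{thm:solitons}
Let $u$ be a non-exceptional solution of the KP equation which is a
rational function of $x,e^{\lambda_1x},\ldots,e^{\lambda_rx}$, where
$\lambda_j\in\C$, with coefficients meromorphic in $(y,t)$.  Then, on
a smaller bidisc, $u$ is a Galilean transform of
$2(\log\tau_M(x,y,t))''$ for some triple $M$ of almost intertwining
matrices.
\end{theorem}

We may take the $\lambda_j$ to be a basis of the group they generate.
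Then $G=\Gm^r\times\Ga$, $z_j=e^{\lambda_jx}$, and the conditions of
Lemma~\ref{lem:group} already hold.  We say that $f\in K$ has the
\textit{limit} $\bar f\in F$ if we can set $x=\infty$, then $z_1=0$,
and so on up to $z_r=0$, with a finite result at each step.  Each step
takes values in $K$ and commutes with $\p$, $\p_y$ and $\p_t$.  In
particular, it preserves the KP equation and commutation relations.
Applying Lemmas~\ref{lem:bounded}(a) and \ref{lem:infty}(a) after each
step, we obtain:
\begin{itemize}
\item[(L1)] A bounded solution $u$ has a limit.  So has any operator
with bounded coefficients which commutes with $H$.
\item[(L2)] If $\deg f\leq0$ and $f'$ has a limit, then $f$ has a
limit and $\overline{f'}=0$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:solitons}]
The limit $\bar u\in F$ satisfies \eqref{eqn:KP}, so it is linear in
$y$.  Every such function occurs as the additive term in
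\eqref{eqn:gal}, and a translation in $x$ only rescales the $z_j$.  So
after a Galilean transformation we may assume that $\bar u=0$.

Take $v$, $P$ and $Q$ from Lemma~\ref{lem:PQ}.  By \eqref{eqn:v},
$\overline{v'}=0$.  Applying (L2) to $v-ex$ shows that $e=0$ and that
$v$ has a limit.  By (L1), $\bar P=p(\p)$ and $\bar Q=q(\p)$ for
polynomials $p,q\in F[k]$.  These operators commute with $\p_y-\p^2$
and $\p_t-\p^3-\bar v$, so $p,q\in\C[k]$.

Now define $\calL=\p+O(\p^{-1})$ by $p(\calL)=P$.  It is a series in a
root of $P$ with constant coefficients.  So it commutes with $Q$,
$\p_y-B_2$ and $\p_t-B_3$, and $\bar\calL=\p$.  Thus
$Q\in F((\calL^{-1}))$, and ($*$) applies to $B_2$ and $B_3$.  Taking
limits identifies the coefficients:
$$
Q=q(\calL),\qquad B_2=\calL^2_+,\qquad B_3=\calL^3_++\bar v.
$$
So $\calL$ satisfies \eqref{eqn:lax} for $i=2,3$, and $a(\calL)$ is a
differential operator for every $a$ in the ring
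$R=\C[p,q]\subset\C[k]$.

The next step is standard (cf.\ \cite{SW,Wilson}).  Choose a point
$(x_0,y_0,t_0)$ where the coefficients of $P$ are holomorphic, and fix
$y=y_0$, $t=t_0$.  Write $\calL=\Phi\p\Phi^{-1}$ near $x_0$, where the
coefficients of $\Phi-1=O(\p^{-1})$ vanish at $x_0$.  Let
$W\subset\C((k^{-1}))$ be the span of the Taylor coefficients of
$\Phi e^{k(x-x_0)}$ at $x_0$.  Then $1\in W$, $RW\subset W$, and every
non-zero element of $W$ has non-negative degree.  Since $R$ has
elements of every large degree, $W/R$ is finite dimensional.  So there
is a monic non-constant $a\in R$ with $aW\subset R\subset\C[k]$.  This
means that $\calK=\Phi a(\p)$ is a differential operator.  We have
$\calL=\calK\p\calK^{-1}$ and $\calK p(\p)=P\calK$.  Hence the finite
dimensional space $\ker\calK$ is stable under $p(\p)$, and consists of
exponential polynomials.

Choose exponential polynomials $f_0,\ldots,f_{n-1}$ in $x$ such that
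the $e^{y_0\p^2+t_0\p^3}f_j$ are a basis of $\ker\calK$.  The
Wronskian
\begin{equation}
\tau=\det\bigl((\p^ie^{g(\p)}f_j)(0)\bigr)_{0\leq i,j<n}
\label{eqn:wr}
\end{equation}
is a KP tau-function, and its Lax operator at $(y_0,t_0)$ is
$\calK\p\calK^{-1}$ \cite{Dickey}.  The equations \eqref{eqn:lax}
determine all derivatives of $\calL$ in $y$ and $t$ from this initial
value.  Therefore $u=2(\log\tau)''$.

It remains to put \eqref{eqn:wr} in the form \eqref{eqn:tau}.  Let
$\calV$ be a finite dimensional $\p$-stable space containing $f_j$ and
$x^j$ for $0\leq j<n$, and let $Z_0=\p|_\calV$.  Let $Y_0$ be the
shift on $\C^n$ given by $Y_0e_j=e_{j-1}$, $Y_0e_0=0$.  Define
$X_0:\calV\to\C^n$ and $S_0:\C^n\to\calV$ by
$$
X_0f=\sum_{i<n}f^{(i)}(0)e_i,\qquad S_0e_j=f_j-x^j/j!.
$$
The image of $X_0Z_0-Y_0X_0$ lies in $\C e_{n-1}$, and the matrix in
\eqref{eqn:wr} is $X_0e^{g(Z_0)}S_0+e^{g(Y_0)}$.  The map
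$$
S=\begin{pmatrix}S_0&I\\I&0\end{pmatrix}:
\C^n\oplus\calV\to\calV\oplus\C^n
$$
is invertible.  Put
$$
X=(X_0\oplus0)S,\qquad Y=Y_0\oplus0,\qquad Z=S^{-1}(Z_0\oplus0)S.
$$
Then $XZ-YX=((X_0Z_0-Y_0X_0)\oplus0)S$ has rank at most one, and
$$
Xe^{g(Z)}+e^{g(Y)}=
\begin{pmatrix}X_0e^{g(Z_0)}S_0+e^{g(Y_0)}&X_0e^{g(Z_0)}\\0&I
\end{pmatrix}.
$$
So $\tau=\tau_M$.
\end{proof}

\subsubsection{Exponential polynomial $\tau$-functions}

In terms of tau-functions, both provisos disappear.

\begin{corollary}\label{cor:exp}
Let $\tau=\sum c_j(y,t)x^{m_j}e^{\mu_jx}$ be a non-zero finite sum
with meromorphic coefficients.  Then $2(\log\tau)''$ satisfies the KP
equation if and only if
$$\tau=c(y,t)\,e^{ax}\,\tau_M(x,y,t)$$
for a function $c$, a constant $a$ and almost intertwining matrices
$M$.
\end{corollary}
\begin{proof}
Sufficiency is the theorem of \cite{KG}.  For necessity, note that
$\tau'/\tau$ has a limit, namely the exponent $\mu_j$ of the dominant
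term.  So $u$ is not exceptional and $\bar u=0$.  The preceding proof
then uses no Galilean transformation, and gives $\tau/\tau_M=ce^{ax}$
with $a,c\in F$.  Here $a$ is the difference of the limits of
$\tau'/\tau$ and $\tau_M'/\tau_M$, so it is constant.
\end{proof}

In particular, this describes all finite exponential sums which
satisfy Hirota's bilinear form of \eqref{eqn:KP}.  So it describes the
tau-functions of all points of the Hirota varieties of \cite{AFMS},
for every configuration of exponents.

One might expect these sums to be the usual line solitons, given by
\eqref{eqn:wr} with each $f_j$ a sum of pure exponentials
(cf.\ \cite{KW}).  This is false.  Take
$(\k_1,\ldots,\k_4)=(0,1,3,7)$ and
$b_j=\prod_{l\neq j}(\k_j-\k_l)^{-1}$.  The Gram tau-function
$\int ff^*dx$ formed from $f=\sum e^{g(\k_i)}$ and
$f^*=\sum b_je^{-g(\k_j)}$ is
$$
\tau^\circ=\sum_{i\neq j}\frac{b_j}{\k_i-\k_j}\,e^{g(\k_i)-g(\k_j)}
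+\sum_jb_j\frac{dg}{dk}(\k_j).
$$
The last sum is $4t_4$ plus a linear form in $t_5,t_6,\ldots$.  So
$\tau^\circ(x,y,t)$ is a sum of twelve pure exponentials.

Suppose that a line soliton gave the same $u(x,y,t)$.  For both
tau-functions, the coefficients $\xi_s$ of the wave function at
$t_4=t_5=\cdots=0$ lie in a field $F(z_1,\ldots,z_r)$.  By
\eqref{eqn:xi} and (L2) they have limits, so both Lax operators have
the limit $\p$.  By Lemma~\ref{lem:bounded}(c) the two operators are
equal, and by \eqref{eqn:lax} they remain equal as $t_4$ varies.  The
two tau-functions then differ by a factor $c(y,t,t_4)e^{ax}$.  But the
ratio of the coefficients of $1$ and $e^x$ in $\tau^\circ$ is $t_4$
times an exponential.  This is not a quotient of sums of pure
exponentials, so we have a contradiction.

\subsubsection{Degenerate theta functions}

Let $\theta$ be the Riemann theta function of \textit{any} principally
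polarized abelian variety.  Its partial degenerations lead to finite
sums
\begin{equation}
\tau=\sum_jc_j(y,t)\,x^{m_j}e^{\mu_jx}\,
(D_j\theta)(Ux+Vy+Wt+Z_j),\label{eqn:theta}
\end{equation}
where the $c_j$ are meromorphic and the $D_j$ are differential
operators with constant coefficients.

\begin{corollary}
If $\tau\neq0$ has the form \eqref{eqn:theta} and $u=2(\log\tau)''$
satisfies the KP equation, then $u$ is locally a Galilean transform of
an algebro-geometric solution of rank one.
\end{corollary}
\begin{proof}
Let $\theta_0=\theta(Ux+Vy+Wt+Z_0)$ with $Z_0$ generic.  Quotients of
translates of $\theta$, and logarithmic derivatives of $\theta$, come
from rational functions on extensions of the abelian variety by $\Gm$
and $\Ga$.  So $\tau/\theta_0$ and $(\log\theta_0)''$ lie in one field
$K$, by Remark~\ref{rem:examples}.  The second of these comes from an
abelian variety, so it has degree at most $0$.  So has the logarithmic
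derivative of any non-zero element of $K$.  Hence $\deg u\leq0$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Comments and Conclusions}

The plan of constructing a wave function with simple poles, and then
finding linear relations among the residues of the powers of $\calL$,
is Krichever's \cite{Kr06}.  It is also the plan of \cite{KS}, where
compactness supplies the finite dimensionality.  On a non-compact
group one must also control the growth at infinity, and
Lemmas~\ref{lem:bounded} and \ref{lem:wave} show that the KP equation
does this by itself.  Working on the universal vector extension, which
appears in the theory of commuting operators in \cite{Rothstein},
removes the need to keep track of monodromy.  Krichever and Shiota
also embed their abelian variety in the Jacobian of the spectral
curve.  We have not addressed the corresponding statement for $G$.
Other determinantal formulas with rank one conditions, and their
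relation to finite grassmannians, can be found in \cite{BFH,GK}.

Theorem~\ref{thm:solitons} passes from a Wronskian to a triple of
matrices.  Kasman and Gekhtman asked about the opposite direction.
For $n\times n$ matrices with $XZ-YX=\mathbf{v}\mathbf{w}^\top$, put
$\Omega=Xe^{xZ}+e^{xY}$ and assume that $\det\Omega\not\equiv0$.  The
stationary Baker-Akhiezer function is given by
$k^n\psi_M=e^{kx}\det(kI-\Omega'\Omega^{-1})$.  They conjectured that
the finitely supported distributions in $k$ which annihilate it are
governed by the Jordan forms of $Y$ and $Z$.  The example $X=Y=Z=0$
shows that a factor independent of $x$ has to be removed first, and
any example with $X=0$ shows that eigenvalues of $Z$ need not occur.
With these corrections the conjecture holds.

\begin{proposition}
Let $C$ be the span of the vectors $Y^j\mathbf{v}$, and let $\chi$ be
the characteristic polynomial of $Y$ on $\C^n/C$.  Every finitely
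supported distribution annihilating $k^n\psi_M/\chi(k)$ is supported
at eigenvalues of $Y$ and $Z$.  Its order at an eigenvalue is less
than the size of the largest Jordan block of $Y\oplus Z$ there.
\end{proposition}
\begin{proof}
The matrix
$N=\Omega'\Omega^{-1}=Y+\mathbf{v}\mathbf{w}^\top e^{xZ}\Omega^{-1}$
preserves $C$ and acts as $Y$ on $\C^n/C$.  So
$k^n\psi_M/\chi=e^{kx}\det(kI-N|_C)$.  The case $C=0$ is trivial.
Otherwise choose a basis of $C$, ending with $\mathbf{v}$, in which
$Y|_C$ is a companion matrix with its coefficients in the last row.
Then $N|_C$ has the same form.  Hence $k^n\psi_M/\chi=\calK e^{kx}$,
where $\calK$ is the scalar differential operator equivalent to the
system $\phi'=N\phi$ on $C$.  Every solution of this system is
$\Omega$ times a constant vector.  So $\ker\calK$ consists of linear
combinations of entries of $e^{xY}$ and $e^{xZ}$.  Finally, a
distribution $\delta$ annihilates $\calK e^{kx}$ exactly when
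$\delta(e^{kx})\in\ker\calK$.
\end{proof}

Two questions remain open.  In Definition~\ref{def:qa} the group does
not depend on $y$ and $t$.  If it is allowed to, new solutions appear,
such as
$$
u=-2y^2\wp(xy)-\frac{x^2}{2y^2},
$$
which is one of the similarity solutions of Clarkson and Kruskal
\cite{CK}.  It would be interesting to know all solutions with moving
periods.  Also, \cite{KG} verifies \eqref{eqn:tau} by means of the
Hirota equation in Miwa form, which is the trisecant identity for a
singular rational curve.  An analogue of Theorem~\ref{thm:main} for
that difference equation would carry Krichever's trisecant theorem
(see \cite{Kr22}) over to all commutative algebraic groups.

\end{document}
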